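# Polygon packing has no constant-ratio linear, semidefinite, or dynamic program of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of selecting as many pairwise disjoint polygons as possible from a family of $N$ polygons in the plane. Recursion on balanced separators of the unknown solution yields an exact algorithm with a square root in the exponent, as well as a quasi-polynomial time approximation scheme. It has remained open whether the method can give even a constant-factor approximation in polynomial time. Our main result is an unconditional lower bound against this method and against convex programming in general. Let $\lambda=\log\log N/\log\log\log N$. There are families of polygons with 20 vertices each for which the following bounds apply to programs that estimate the optimum of every subfamily.

- Every linear or semidefinite program with ratio $\rho$ has size $N^{\Omega(\lambda/\log\rho)}$.
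- Every such program of polynomial size has ratio $2^{\Omega(\lambda)}$.
- The same bounds hold for dynamic programming over any family of separators fixed in advance.

The proof rests on a constraint system that can be drawn with polygons but beats the trade-off between loss and width given by Baker's technique.

## 1 Introduction

Packing problems that are hard to approximate in general often have approximation schemes in the plane. The usual reason is that a solution can be cut into independent parts at a small loss, along cuts that are simple enough to be enumerated. Dynamic programming over such cuts gives polynomial-time approximation schemes (PTAS) for Independent Set in planar graphs [2] and for packing disks [9].

For objects of arbitrary shape, the cuts have to follow the objects of the solution. Adamaszek, Har-Peled, and Wiese [1] used this idea to obtain a quasi-polynomial time approximation scheme (QPTAS) for packing polygons. Marx and Pilipczuk [17] showed that separators of Voronoi diagrams find $k$ disjoint polygons, or $k$ disjoint connected sets in a planar graph, in time $n^{O(\sqrt k)}$. Their framework led to a QPTAS for planar graphs [21]. Recently, Bonnet and Chang [5] obtained a QPTAS for every class that excludes an induced minor.

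The main question left by this line of work is what can be done in polynomial time; see [6] for a recent formulation. For axis-parallel rectangles, Chuzhoy and Ene [8] reduced the exponent to a power of $\log\log N$, and Mitchell [19] found a constant-factor dynamic program. The latter extends to convex polygons with boundedly many directions [13]. For pseudo-disks, a linear program gives a constant factor [7]. For general polygons with a constant number of vertices, the best published ratio that we know of is $N^\varepsilon$, due to Fox and Pach [10].

**Lower bounds.** We show that no choice of separators and no convex relaxation of polynomial size achieves a constant factor. We use the standard model of extended formulations. The program may depend arbitrarily on a family $\mathcal D$ of $N$ polygons, and it need not be efficiently constructible. A subfamily $\mathcal W\subseteq\mathcal D$ is given through the objective function, and the program has to estimate the maximum number of disjoint polygons in $\mathcal W$. Formal definitions are in Section 3. Throughout, $\lambda(N)=\log\log N/\log\log\log N$, and $c_0>0$ is an absolute constant.

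**Theorem 1.1 (constant ratio).** *For every $\rho>1$, there are arbitrarily large families of $N$ simple polygons, with 20 vertices each, for which every linear or semidefinite program with ratio $\rho$ has size at least $N^{c_0\lambda(N)/\ln\rho}$.*

**Theorem 1.2 (polynomial size).** *For every $C\ge1$, there are arbitrarily large families of $N$ such polygons for which no linear or semidefinite program of size $N^C$ has ratio $2^{c_0\lambda(N)/C}$.*

A *recursive scheme* is a dynamic program whose subproblems and splitting rules are fixed before $\mathcal W$ is revealed. For example, the subproblems may be all the regions cut out by Voronoi separators of a given length. They may also be regions with many sides that happen to have short descriptions.

**Theorem 1.3 (recursion on separators).** *Theorems 1.1 and 1.2 also hold for recursive schemes, with size measured by the number of rules.*

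The statements depend only on the intersection graph of $\mathcal D$. Hence they apply to packing connected sets in planar graphs, and to Independent Set in string graphs and in induced-minor-free graphs. The dynamic program of [1] has quasi-polynomial size, so Theorem 1.1 cannot be improved beyond a quasi-polynomial bound.

The earlier obstructions known to us concern specific methods. Pach and Tardos [20] showed that recursive straight cuts may destroy almost all of a set of disjoint segments. Walczak [24] constructed segment graphs on which the clique relaxation has unbounded gap. Bazzi et al. [3] ruled out constant ratio for all polynomial-size linear programs for Independent Set, but their result is for general graphs.

Our bounds need no complexity assumption, but they do not exclude every polynomial-time algorithm. An algorithm that designs its program after inspecting $\mathcal W$ is outside the model. We also do not settle the case of straight segments.

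**Our techniques.** The main new ingredient is a constraint system in which every assignment violates a $\delta$ fraction of the constraints, while any $d$ variables appear satisfiable, with $d\delta$ unbounded. Baker's technique makes this impossible for planar systems. We obtain it by letting many tests, at different scales, share the same variables. The number of scales is of the same form as in Tóth's lower bound for binary plane partitions [23]. The second new ingredient is a drawing of the system that can be substituted into itself without adding bends.

The other tools are borrowed. The gap is amplified by lexicographic products [11]. The tests use the bivariate polynomial check of Ben-Or, Goldwasser, and Wigderson [4]. Positivity is proved as by Grigoriev [14] and Schoenebeck [22]. The final step is the lifting argument of Lee, Raghavendra, and Steurer [15], which we reprove because we need large alphabets.

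## 2 Why a grid is not enough

This section is informal, and the proofs do not depend on it.

Suppose that a constraint system has parameters $\delta$ and $d$ as above. Replace each variable by a pointer into a dictionary of $n$ values. Create one object for each constraint and each choice of its pointers. A dictionary determines a subfamily, namely the objects whose pointers lead to satisfying values. Lifting shows that a program needs size $n^{\Omega(d)}$ to notice the gap $\delta$.

To make the gap constant, we substitute the instance into itself about $1/\delta$ times. This produces $N=n^{O(1/\delta)}$ objects, so the lower bound is $N^{\Omega(d\delta)}$. On a grid, discarding a $\delta$ fraction of the constraints leaves treewidth $O(1/\delta)$, and the bound is only polynomial.

Polygons can express more than a grid does. Many thin objects running side by side can share a variable, and they continue to share it when most of them are discarded. Consider a very wide array with $w$ rows, in which each row is a chain of such shared variables. Divide the columns into $T$ lanes, and join consecutive lanes alternately above and below the array. This folds a grid with $Tw$ rows into the array. The cheapest way to destroy this grid is to cut about a $1/T$ fraction of the columns.

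We now repeat the folding inside small blocks of each lane, at $T$ scales in total. A cut that destroys a coarse grid is concentrated in few blocks, so it leaves most finer grids intact. Destroying all the grids therefore requires cutting a constant fraction of the columns. This gives $\delta=\Omega(1/w)$ and $d=\Omega(Tw)$. The variables have to carry data for all $T$ scales, but this only enlarges the alphabet: each variable still costs one pointer.

## 3 The general statement

### 3.1 Problem definition

For a family $\mathcal W$ of objects, let $\alpha(\mathcal W)$ be the maximum number of pairwise disjoint members. For a vector $z$ indexed by objects, let $z(\mathcal W)=\sum_{u\in\mathcal W}z_u$.

A *program of size $r$* for $\mathcal D$ is a compact set $\mathcal Q\subseteq\mathbb R_{\ge0}^{\mathcal D}$ that is an affine image of the set of positive semidefinite $r\times r$ matrices in some affine subspace. Linear programs with $r$ inequalities correspond to diagonal matrices. The program has *ratio $\rho$* if
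$$\alpha(\mathcal W)\le\max_{z\in\mathcal Q}z(\mathcal W)\le\rho\,\alpha(\mathcal W)\qquad\text{for all }\mathcal W\subseteq\mathcal D .$$
In particular, a relaxation with integrality gap $\rho$ has ratio $\rho$.

**Theorem 3.1 (main result).** *Let $T$ be a sufficiently large multiple of 12, and let $1/T\le\ln\rho\le T/3000$. There is a family of $N$ $x$-monotone polygonal paths, with nine edges each, such that $\log\log N=\Theta(T\log T)$ and every program with ratio $\rho$ has size at least $N^{T/(10^5\ln\rho)}$.*

### 3.2 Applications of Theorem 3.1

*Proof of Theorems 1.1 and 1.2.* Thicken each path slightly in the vertical direction. This gives simple polygons with 20 vertices and the same intersection graph. We have $T=\Theta(\lambda(N))$. For Theorem 1.1, fix $\rho$ and let $T$ grow. For Theorem 1.2, take $\ln\rho=T/(2\cdot10^5C)$. ∎

Formally, a *recursive scheme* is a finite sequence of subproblems, the last of which is the *root*. Each subproblem has one or more *rules*, and a rule lists some objects and some earlier subproblems. An *expansion* chooses a rule of the root and then recursively expands every subproblem listed in it. The objects listed during any expansion must be distinct and pairwise disjoint.

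Given $\mathcal W$, the value $\mathrm{Val}(A)$ of a subproblem $A$ is the maximum, over its rules $R$, of the number $|R\cap\mathcal W|$ of listed objects in $\mathcal W$ plus the values of the listed subproblems. The scheme has ratio $\rho$ if $\mathrm{Val}(\mathrm{root})\ge\alpha(\mathcal W)/\rho$ for every $\mathcal W$.

*Proof of Theorem 1.3.* We use the translation of Martin, Rardin, and Campbell [18]. Introduce a variable $t_R\ge0$ for every rule. For every subproblem $A$, require
$$\sum_{R\text{ rule of }A}t_R=[A\text{ is the root}]+\sum_R t_R\cdot(\text{number of times }R\text{ lists }A).$$
The feasible set is bounded, and counting the rules used in an expansion gives a feasible point. Each rule $R$ of $A$ satisfies
$$|R\cap\mathcal W|\le\mathrm{Val}(A)-\sum_{A'\text{ listed in }R}\mathrm{Val}(A').$$
Multiplying by $t_R$ and summing gives $\sum_Rt_R|R\cap\mathcal W|\le\mathrm{Val}(\mathrm{root})$, and an optimal expansion attains equality. Also $\mathrm{Val}(\mathrm{root})\le\alpha(\mathcal W)$. Hence $z_u=\rho\sum_{R\ni u}t_R$ defines a linear program with ratio $\rho$, whose size is the number of rules. ∎

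## 4 The main construction: proof of Theorem 3.1

### 4.1 Notation and general definitions

We write $[k]=\{1,\dots,k\}$. Expectations are uniform unless stated otherwise. A function on a product set has *degree at most $d$* if it is a sum of functions that each depend on at most $d$ coordinates.

A *constraint system* has a set $V$ of variables over an alphabet $\Sigma$ and a sequence of constraints. Each constraint is a predicate on a nonempty set of variables, some of which it may ignore. We identify a variable with the set of constraints that involve it.

The system is a *book system* if its variables are divided into four classes, each consisting of pairwise disjoint sets, such that:

- in two of the classes, every variable is an interval of the sequence;
- in the other two, called *pages*, every variable is a pair, and no two pairs on the same page interleave.

In particular, every constraint involves at most four variables.

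A *pseudo-density of degree $d$* is a function $\mu\colon\Sigma^V\to\mathbb R$ with the following properties.

**(P1)** For every real function $\phi$ of degree at most $d$, we have $\mathbb E[\mu\phi^2]\ge0$.

**(P2)** For every $S\subseteq V$ with $|S|\le3d$, there is a probability distribution on $\Sigma^S$ under which every function $\phi$ of the variables in $S$ has expectation $\mathbb E[\mu\phi]$. Under this distribution, every constraint whose variables lie in $S$ holds with probability 1.

Sections 4.2–4.5 prove the following statement.

**Theorem 4.1 (hard book systems).** *Let $T$ be a multiple of 12 and let $m=T^{4T+3}$. There is a book system with at most $m^3$ constraints, with $q$ variables, where $m\le q\le4m^3$, and with $|\Sigma|\le(2m)^{m^3}$, such that:*

1. *every assignment violates at least a $T/(44m)$ fraction of the constraints;*
2. *there is a pseudo-density of degree $m/12$ with $|\mu|\le(q|\Sigma|)^{m/4}$.*

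### 4.2 The layout

Put $\nu=T^{4T}$ and $w=T^2\nu$, so that $m=Tw$. The constraints will be the *cells* of an array with $\nu^2$ columns.

**Tests.** The set of all columns is the *test of stage 1*. A test of stage $i\le T$ is divided into $T$ *lanes*, each lane into $T$ *blocks*, and each block into $T^2$ *children*. All these divisions are into equal intervals. For $i<T$, the children are the tests of stage $i+1$. For $i=T$, they have $\nu$ columns each and are called *atoms*.

Fix a test, and index its lanes by $a\in[T]$ from left to right. Number the columns of lane $a$ from the left if $a$ is odd, and from the right if $a$ is even. Columns with the same number in consecutive lanes are *mirror images*.

Counting in the direction of this numbering, a column lies in some block $b\in[T]$ of its lane and in some child $e\in\{0,\dots,T^2-1\}$ of that block. Its number has a *residue* $j\in[\nu]$ modulo $\nu$. The *strand* of the column is the pair $(b,c)$, where $c=e\nu+j\in[w]$. Mirror images have the same strand. Within a block, all $w$ strands have equally many columns.

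**Rows.** From bottom to top, the array consists of a *lower seam*, $w$ *main rows*, and an *upper seam*. Each seam has $T\nu$ rows, indexed by $(i,j)\in[T]\times[\nu]$. Every row has a cell in every column. In addition, each seam has a *stub* $(y,i)$ for every column $y$ and stage $i$. A stub has one cell in each row of its seam.

The left-to-right order in a seam is defined recursively. The *list* of an atom consists of its columns. The list of a test of stage $i$ is a concatenation of *segments*, one for each child from left to right. The segment of a child is the list of that child, followed by the stubs $(y,i)$ of its columns $y$, taken from left to right.

The number of cells is
$$w\nu^2+2T(T+1)\nu^3\le4w\nu^2\le m^3.$$

**Variables.** There are four kinds of variables.

- A *link* joins every two cells that are consecutive in a column or in a stub.
- Let $y,\bar y$ be mirror images in lanes $a,a+1$ of a test of stage $i$. An *arc* joins the stubs $(y,i)$ and $(\bar y,i)$. It consists of their cells in the topmost row if $a$ is odd, and in the bottommost row if $a$ is even.
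- For every main row and atom $A$, the *bar of $A$* consists of the cells of that row in $A$ and in the next atom to the right, if there is one.
- For every seam row $(i,j)$ and every child of a test of stage $i$, a *tie* consists of the cells of that row in the segment of the child.

**Lemma 4.2.** *Order the cells row by row, reversing the direction in every second row. The result is a book system.*

*Proof.* Bars and ties are intervals. One class consists of the ties and the bars of the odd atoms, and another of the remaining bars.

The links between two consecutive rows are nested, because the rows are read in opposite directions. We assign these groups of links to the two pages alternately. The topmost row and the bottommost row each have one unused page, on which we put their arcs.

It remains to check that arcs in the same row do not interleave. Within one test, the arcs between lanes $a$ and $a+1$ are nested, and different values of $a$ of equal parity use disjoint lanes. Different tests of one stage have disjoint lists. Finally, an arc of stage greater than $i$ lies within the list of a test of stage $i+1$, and this list contains no stub of stage $i$. ∎

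### 4.3 The constraints

Let $\mathbb F$ be a prime field with $m<|\mathbb F|\le2m$. We use polynomials over $\mathbb F$ in four indeterminates, always subject to
$$\deg_X,\ \deg_Y<w/2,\qquad \deg_Z<m/2,\qquad \deg_B<T/2 .$$

Fix a test. The part of main row $r$ inside lane $a$ is its *line* $x=(a-1)w+r\in[m]$. A *label of strand $(b,c)$* is a polynomial $C(X,Z)$. A *label of line $x$ at block $b$* is a triple $(f(B),g(Y),R(Y,Z))$. The variables carry the following labels.

- A link in column $y$ carries a label of the strand of $y$ in each test containing $y$.
- A link or arc of a stub $(y,i)$ carries a label of the strand of $y$ at stage $i$.
- A tie in row $(i,j)$ carries a label of the stage-$i$ strand of those columns of its child that have residue $j$.
- The bar of an atom $A$ carries, for each test containing $A$, a label of its line at the block containing $A$.

Thus a variable carries at most one label per test and at most $T$ labels in total. We encode them by their coefficients in $\Sigma=\mathbb F^{m^3}$, ignoring unused coordinates.

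A cell is satisfied if it passes all the following checks that apply to it.

**(a)** If the cell has two links, or a link and an arc, then they carry the same labels.

**(b)** Suppose that the cell is in row $(i,j)$, in column $y$ or stub $(y,i)$, and that $y$ has residue $j$ at stage $i$. Then its tie and its links carry the same label of stage $i$.

A cell of a main row performs three more checks for each test containing its column. Let $x$ be its line and $(b,c)$ its strand. Let $(f,g,R)$ be the label on the bar of its atom, and let $C$ be the label on its lower link.

**(c)** We have $g(0)=f(b)$. If the atom to the left lies in the same lane, then its bar has the same $f$. If it lies in the same block, then its bar has the same label.

**(d)** $R(c,Z)=C(x,Z)$.

**(e)** $g(c)-C(0,x)=x^{m/2}\,b^{T/2}$.

### 4.4 Every assignment violates many constraints

**Lemma 4.3.** *Every assignment violates at least $\nu^2/11$ cells.*

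Since there are at most $4w\nu^2$ cells, this gives part 1 of Theorem 4.1.

*Proof.* A main row is *alive* if it has a satisfied cell in every atom. If at least $w/2$ main rows are not alive, then at least $w\nu/2\ge\nu^2$ cells are violated. So we may assume that more than $w/2$ main rows are alive. By (c), an alive line $x$ has a single label $(f_x,g_{x,b},R_{x,b})$ in each block $b$. Here $f_x$ does not depend on $b$, and $g_{x,b}(0)=f_x(b)$.

A column is *broken* if it or one of its stubs contains a violated cell. A block is *bad* if at least a quarter of its columns are broken.

**Claim 4.4.** *Every test has at least $T/2$ bad blocks.*

*Proof.* Suppose otherwise. Then, for more than $T/2$ indices $b$, block $b$ is bad in no lane. Fix such an index $b$.

In lane $a$, choose $w/2$ alive lines. Interpolate a polynomial $H_{a,b}(X,Y,Z)$ with $H_{a,b}(x,Y,Z)=R_{x,b}$ for these lines $x$. An unbroken column of this block, with strand $(b,c)$, has a single label $C$ by (a). By (d) and the degree bound in $X$, we have $C=H_{a,b}(X,c,Z)$.

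Consider the blocks with index $b$ in lanes $a$ and $a+1$. In more than half of their pairs of mirror images, both columns are unbroken. These pairs cover more than $w/2$ values of $c$. The two columns of such a pair have the same label, since (a) and (b) carry it through a tie, a stub, an arc, a stub, and a tie. Hence $H_{a,b}$ and $H_{a+1,b}$ agree at more than $w/2$ values of $Y$, so they are equal. Denote the polynomial common to all lanes by $H_b$.

For every alive line $x$, check (e) gives $g_{x,b}(c)-H_b(0,c,x)=x^{m/2}b^{T/2}$ for more than $w/2$ values of $c$. The identity therefore also holds at $c=0$:
$$f_x(b)-H_b(0,0,x)=x^{m/2}b^{T/2}.$$

There are more than $m/2$ alive lines. Since Vandermonde matrices are invertible, there are coefficients $\gamma_x$ on these lines such that $\sum_x\gamma_xx^k$ equals $0$ for $k<m/2$ and $1$ for $k=m/2$. Summing the identities with these coefficients eliminates $H_b$ and gives
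$$\sum_x\gamma_xf_x(b)=b^{T/2}.$$
This holds for more than $T/2$ values of $b$, while the left side is a fixed polynomial of degree less than $T/2$. This is a contradiction. ⌟

Let $\beta_i$ be the smallest fraction of broken columns in a test of stage $i$, and put $\beta_{T+1}=0$. Each of the $T^2$ blocks of such a test has a broken fraction of at least $\beta_{i+1}$. By the claim,
$$\beta_i\ge\frac1{2T}\cdot\frac14+\Big(1-\frac1{2T}\Big)\beta_{i+1}.$$
Thus $\beta_1\ge\frac14(1-e^{-1/2})>\frac1{11}$. Distinct broken columns give distinct violated cells. ∎

### 4.5 Local solutions

A *table* for a test consists of polynomials $f_x(B)$, $g_{x,b}(Y)$, and $H_b(X,Y,Z)$, for $x\in[m]$ and $b\in[T]$, such that $g_{x,b}(0)=f_x(b)$. It gives strand $(b,c)$ the label $H_b(X,c,Z)$, and it gives line $x$ at block $b$ the label $(f_x,g_{x,b},H_b(x,Y,Z))$.

Choosing a table for every test defines an assignment, with the unused coordinates set to zero. This assignment depends linearly on the tables and passes checks (a)–(d). A table is *null* if $g_{x,b}(Y)=H_b(0,Y,x)$ for all $x$ and $b$. Let $\mathcal G\subseteq\Sigma^V$ be the subspace of assignments given by null tables. Adding an element of $\mathcal G$ does not change the outcome of any check.

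Let $S\subseteq V$ with $|S|\le m/4$, and fix a test. Let $\Lambda_b$ be the set of lines whose label at block $b$ is carried by a variable in $S$. Let $\Gamma_b$ be the set of $c$ such that a variable in $S$ carries a label of strand $(b,c)$. Then
$$\sum_b(|\Lambda_b|+|\Gamma_b|)\le m/4.$$
Call $b$ *heavy* if $|\Lambda_b|+|\Gamma_b|\ge w/2$. At most $T/2$ indices are heavy.

Choose polynomials $f(B)$ and $u_b(Y)$ such that
$$u_b(0)=f(b),\qquad u_b(c)=b^{T/2}\ \text{ for }c\in\Gamma_b,\qquad u_b\equiv b^{T/2}\ \text{ for heavy }b .$$
To do so, first interpolate $f(b)=b^{T/2}$ on the heavy indices. Each remaining $u_b$ then has at most $w/2$ prescribed values. Form the table
$$f_x=x^{m/2}f,\qquad g_{x,b}=x^{m/2}u_b,\qquad H_b=0.$$

An *$S$-forgery* is an assignment obtained from such a table for every test. It satisfies every cell whose variables lie in $S$: in check (e), the lower link of the cell ensures that $c\in\Gamma_b$. Moreover, an $S$-forgery is an $S'$-forgery for every $S'\subseteq S$.

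**Lemma 4.5.** *The difference of two $S$-forgeries agrees on $S$ with an element of $\mathcal G$.*

*Proof.* We treat each test separately. Let $\hat f$ and $\hat u_b$ be the differences of the chosen polynomials. Then $\hat u_b(0)=\hat f(b)$, the polynomial $\hat u_b$ vanishes on $\Gamma_b$, and $\hat u_b=0$ for heavy $b$.

Choose $h(Z)$ with $h(x)=x^{m/2}$ for all $x\in\bigcup_b\Lambda_b$; there are at most $m/4$ such lines. If $b$ is not heavy, choose $k_b(X)$ that vanishes on $\Lambda_b$ and has $k_b(0)=1$. If $b$ is heavy, put $k_b=1$. The table
$$f_x=h(x)\hat f,\qquad g_{x,b}=h(x)\hat u_b,\qquad H_b=k_b(X)\,\hat u_b(Y)\,h(Z)$$
is null. For $c\in\Gamma_b$, it gives strand $(b,c)$ the label $0$. For $x\in\Lambda_b$, it gives line $x$ at block $b$ the label $(x^{m/2}\hat f,\,x^{m/2}\hat u_b,\,0)$. These are exactly the labels of the difference. ∎

*Proof of part 2 of Theorem 4.1.* Let $d=m/12$. Let $\chi$ be a character of the additive group $\Sigma^V$ that depends on at most $3d$ variables. Choose a set $S$ of at most $3d$ variables containing them, and an $S$-forgery $\tau$. Let $\omega(\chi)$ be the average of $\chi$ over $\tau+\mathcal G$.

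By Lemma 4.5, applied to the set of variables on which $\chi$ depends, this number does not depend on $S$ or $\tau$. It equals $\chi(\tau)$ if $\chi$ is trivial on $\mathcal G$, and it equals $0$ otherwise.

Put $\mu=\sum_\chi\omega(\chi)\bar\chi$, summing over all such characters. This function is real, and $|\mu|\le(q|\Sigma|)^{3d}$. Since $\mathbb E[\mu\chi]=\omega(\chi)$, property (P2) holds for the restriction to $S$ of a uniform element of $\tau+\mathcal G$.

For (P1), group the characters depending on at most $d$ variables by their restrictions to $\mathcal G$. Choose a representative $\chi_0$ in each group. If $\chi$ and $\chi'$ lie in different groups, then $\omega(\chi\bar\chi')=0$. If they lie in the same group, then
$$\omega(\chi\bar\chi')=\omega(\chi\bar\chi_0)\,\overline{\omega(\chi'\bar\chi_0)},$$
because all three terms can be evaluated at a single forgery. Hence, for real $\phi=\sum_\chi\phi_\chi\chi$ of degree at most $d$,
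$$\mathbb E[\mu\phi^2]=\sum_{\text{groups}}\Big|\sum_{\chi\text{ in the group}}\phi_\chi\,\omega(\chi\bar\chi_0)\Big|^2\ge0 .\qquad∎$$

### 4.6 Drawing a book system

Given a book system and an integer $n$, we define a graph $G$. As is common in geometric reductions (see, e.g., [16]), some equalities are enforced by two opposite inequalities.

The $k$-th constraint has two *slots*, $2k-1$ and $2k$. Let $M$ be the number of slots. A variable $\{k,k'\}$ on a page, with $k<k'$, gives two *chords*: $(2k-1,2k')$ with sign $+1$, and $(2k,2k'-1)$ with sign $-1$. Chords on the same page have distinct ends and do not interleave.

The vertices of $G$ are the pairs $(j,\sigma)$, where $j$ is a slot and $\sigma$ assigns a *pointer* $\sigma_v\in[n]$ to each variable $v$ of its constraint. Vertices $(j,\sigma)$ and $(j',\sigma')$ with $j\le j'$ are adjacent in the following cases:

1. they belong to the same constraint and $\sigma\ne\sigma'$;
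2. their constraints share an interval variable $v$ and $\sigma_v\neq\sigma'_v$;
3. $(j,j')$ is a chord of a variable $v$, with sign $e$, and $e\sigma'_v>e\sigma_v$.

The *lexicographic power* $G^D$ has vertex set $V(G)^D$. Two tuples are adjacent if their entries are adjacent in the first position where they differ.

A *standard path* is an $x$-monotone polygonal path with ten vertices, whose inner vertices have abscissas $1,\dots,8$. Two paths *cross* if each is strictly above the other somewhere. A *drawing* of a graph assigns crossing standard paths to adjacent vertices and disjoint standard paths to nonadjacent vertices. Both conditions survive small perturbations.

**Lemma 4.6.** *For every $\varepsilon>0$, the graph $G$ has a drawing in which all ordinates lie in $[-M-1,M+1]$ and the ends of all paths are within distance $\varepsilon$ of $(0,0)$ and $(9,0)$.*

*Proof.* The path of $(j,\sigma)$ has ordinate $j$ at abscissas $1$ and $8$.

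**The middle part.** Cases 1 and 2 are described by three families of disjoint intervals of slots: one from the constraints, and two from the interval variables. In each interval, every vertex has a value in $[n^4]$, which encodes $\sigma$ or $\sigma_v$. Vertices with different values have to cross.

We realize the $\ell$-th family at abscissas $2\ell$ and $2\ell+1$. If $j$ lies in none of its intervals, both ordinates are $j$. If $j$ lies in an interval starting at $j_0$ and the vertex has value $t$, the two ordinates are
$$j_0+\frac{t+j/(2M)}{4n^4}\qquad\text{and}\qquad j_0+\frac{-t+j/(2M)}{4n^4}.$$
Two vertices in the same interval with different values appear in opposite orders at these abscissas, so they cross. Vertices that fall under neither case 1 nor case 2 appear in the order of their slots at all abscissas $1,\dots,8$. Their middle parts are therefore disjoint.

**The ends.** We realize one page on the left. The other is realized symmetrically on the right. Give every slot $j$ that has no chord on this page a trivial chord $(j,j)$. The chords then form a forest under nesting. Let $u_j=(1,j)$.

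Define the *apex* of a chord $(j,j')$ as $p+(u_j+u_{j'})/2$, where $p$ is the apex of its parent, or the origin if it has none. The *wedge* of the chord is the cone spanned by $u_j$ and $u_{j'}$, translated to its apex. It lies in the translate of the same cone to $p$, and it avoids $p$. Hence the wedges of siblings are disjoint and lie in the interior of the wedge of their parent. In particular, the boundary rays of different chords are disjoint.

We first represent $(j,\sigma)$ by a ray with direction $u_j$. For a trivial chord, the ray starts at the apex. Now consider a chord $(j,j')$ of a variable $v$, with sign $e$ and apex $a$. The rays of $(j,\sigma)$ and $(j',\sigma')$ start at
$$a+\theta\,(e\sigma_v+\tfrac12)(u_j-u_{j'})\qquad\text{and}\qquad a+\theta\,e\sigma'_v\,(u_j-u_{j'}),$$
respectively. Their supporting lines meet at parameter $\theta(e\sigma'_v-e\sigma_v-\frac12)$ on both rays. So the rays cross in case 3 and are disjoint otherwise. For small $\theta>0$, the rays of different chords remain disjoint.

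Finally, if the ray of $(j,\sigma)$ starts at $p$, let its path start at $\varepsilon'p$ and continue to $(1,j)$. After scaling by $1/\varepsilon'$, these edges converge to the rays as $\varepsilon'\to0$. Different slots have different directions, so the intersection points of their supporting lines converge as well. For small $\varepsilon'$, edges of different slots therefore cross or are disjoint exactly as their rays do. Vertices of the same slot already cross in the middle part. ∎

**Lemma 4.7.** *For every $D\ge1$, the graph $G^D$ has a drawing.*

*Proof.* We use induction on $D$. Consider a path in a drawing of $G^{D-1}$. It is the graph of a function $h$ on an interval $[x_0,x_9]$. Extend $h$ by prolonging its first and last edges.

Let $\psi$ be the increasing bijection of $\mathbb R$ that is the identity on $[1,8]$, is affine on each side of this interval, and has $\psi(0)=x_0$ and $\psi(9)=x_9$. The homeomorphism
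$$(x,y)\mapsto\big(\psi(x),\ h(\psi(x))+\varepsilon y\big)$$
maps standard paths to standard paths and preserves crossing and disjointness.

Replace the path by the image of the drawing from Lemma 4.6, and do the same for every other path. As $\varepsilon\to0$, each new path converges to the path that it replaces. For small $\varepsilon$, we thus obtain a drawing of $G^D$. ∎

### 4.7 From pseudo-densities to programs

The first lemma is the easy direction of the factorization theorem [25, 12].

**Lemma 4.8.** *Let $\mathcal Q$ be a program of size $r$. Let $z^s$ be points of $\mathcal Q$, and let $L_\xi$ be affine functions that are nonnegative on $\mathcal Q$. Then $L_\xi(z^s)=\operatorname{Tr}(A_sB_\xi)$ for some positive semidefinite matrices $A_s,B_\xi$ of order at most $r+1$.*

*Proof.* Restrict to the range of a feasible matrix of maximum rank, so that some feasible matrix is positive definite. By strong duality, the value of $L_\xi$ at the image of a feasible matrix $X$ equals $\operatorname{Tr}(XB)+\beta$, where $B\succeq0$ and $\beta\ge0$ depend only on $\xi$. Take $B_\xi=B\oplus\beta$ and $A_s=X_s\oplus1$, where $X_s$ is a preimage of $z^s$. ∎

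A *dictionary* is an element $\xi\in\Sigma^{V\times[n]}$. For a vector of pointers $s\in[n]^V$, let $\xi_s=(\xi_{v,s_v})_{v\in V}$. The next lemma and its proof follow [15].

**Lemma 4.9 (lifting).** *Let $1\le d\le q=|V|$, $K\ge1$, $0<\varepsilon\le1$, and $n\ge(40qK/\varepsilon)^{10}$. Let $\mu$ satisfy (P1) and $|\mu|\le K$. Suppose that $\Phi(s,\xi)=\operatorname{Tr}(A_sB_\xi)\le1$ for positive semidefinite matrices of order $r$, and that*
$$\mathbb E_\xi[\mu(\xi_s)\Phi(s,\xi)]\le-\varepsilon\qquad\text{for every }s.$$
*Then $r>n^{d/8}$.*

*Proof.* Suppose that $r\le n^{d/8}$, and put $\eta=\varepsilon/(4K)$.

**Normalization.** After restricting to the range of $\mathbb E_sA_s$ and changing the basis, we may assume that $\mathbb E_sA_s=I$. Then $\operatorname{Tr}B_\xi=\mathbb E_s\Phi(s,\xi)\le1$. At least half of the matrices $A_s$ have trace at most $2r$. Replace the others by zero, and let
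$$F_\xi=K^{-1}\,\mathbb E_s[\mu(\xi_s)A_s].$$
Then $-I\preceq F_\xi\preceq I$ and $\mathbb E_\xi\operatorname{Tr}(F_\xi B_\xi)\le-2\eta$. Consequently, with probability at least $\eta$, the matrix $F_\xi$ has an eigenvalue that is at most $-\eta$.

**A witness of low degree.** Let $k=\lceil(2/\eta)\ln(5r/\eta^2)\rceil$ and $U_\xi=(I-F_\xi)^k$. Write $\|U\|^2=\mathbb E_\xi\|U_\xi\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. In the following trace, only eigenvalues above $-\eta/2$ contribute positively, so
$$\mathbb E_\xi\operatorname{Tr}\big((F_\xi+\tfrac\eta2I)U_\xi^2\big)\le2r(1+\tfrac\eta2)^{2k}-\tfrac{\eta^2}2(1+\eta)^{2k}<0 .$$
The last step uses $(1+\eta)/(1+\eta/2)\ge e^{\eta/4}$. Thus
$$\mathbb E_{s,\xi}\Big[K^{-1}\mu(\xi_s)\,\|A_s^{1/2}U_\xi\|_F^2\Big]=\mathbb E_\xi\operatorname{Tr}(F_\xi U_\xi^2)<-\tfrac\eta2\|U\|^2.\tag{1}$$

The entries of $U$ have degree at most $qk$ in the coordinates of $\xi$. Our bounds on $r$ and $n$ give
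$$qk\le5q^2\eta^{-1}\ln n\le n^{1/5}\ln n\le\sqrt n.$$

**Restricting to the pointers.** Consider the orthogonal (Efron–Stein) decomposition $U=\sum_JU^J$. Here $J\subseteq V\times[n]$, $|J|\le\sqrt n$, and $U^J$ depends only on the coordinates in $J$. Let $J_s=\{(v,s_v):v\in V\}$. Write $U=U'_s+U''_s$, where $U''_s$ collects the terms with $|J\cap J_s|>d$.

For a random $s$, a fixed $J$ contributes to $U_s''$ with probability at most $(|J|/n)^d\le n^{-d/2}$. Hence $\mathbb E_s\|U''_s\|\le n^{-d/4}\|U\|$. Also $\|U'_s\|\le\|U\|$.

Once the coordinates outside $J_s$ are fixed, the entries of $A_s^{1/2}U'_s$ have degree at most $d$ in $\xi_s$. By (P1), the left side of (1) becomes nonnegative if $U$ is replaced by $U'_s$. For every $\xi$, we have
$$\Big|\|A_s^{1/2}U\|_F^2-\|A_s^{1/2}U'_s\|_F^2\Big|\le2r\,\|U''_s\|_F\,\|U+U'_s\|_F .$$
By the Cauchy–Schwarz inequality, the left side of (1) is therefore at least $-4rn^{-d/4}\|U\|^2$. It follows that
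$$r>\tfrac\eta8n^{d/4}\ge n^{d/4-1/10}\ge n^{d/8},$$
a contradiction. ∎

### 4.8 The lower bound

*Proof of Theorem 3.1.* Take the system of Theorem 4.1 and its pseudo-density $\mu$. Put
$$d=m/12,\qquad K=(q|\Sigma|)^{m/4},\qquad n=2^{m^5},\qquad D=\lceil176\,(m/T)\ln\rho\rceil .$$
The assumptions on $\rho$ give $D\le177(m/T)\ln\rho\le m/16$, so $4D\le3d$.

Let $\mathcal D$ be a drawing of $G^D$. We identify its paths with the vertices of $G^D$. For large $T$, we have $n\le|V(G)|\le n^5$. Thus $n\le N\le n^{5D}$, and $\log\log N=\Theta(\log m)=\Theta(T\log T)$. Let $\mathcal Q$ be a program for $\mathcal D$ with size $r$ and ratio $\rho$.

**Subfamilies with a large packing.** For $s\in[n]^V$, let $I_s$ consist of the $M$ vertices of $G$ whose pointers agree with $s$. This set is independent in $G$, so $I_s^D$ is independent in $G^D$. Hence there is a point $z^s\in\mathcal Q$ with $z^s(I_s^D)\ge M^D$.

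**Subfamilies without a large packing.** For a dictionary $\xi$, let $W_\xi$ consist of the vertices $(j,\sigma)$ of $G$ for which the values $\xi_{v,\sigma_v}$ satisfy the constraint of slot $j$.

An independent subset of $W_\xi$ has at most one vertex in each slot. Call a constraint *full* if both of its slots are used. The two vertices of a full constraint have the same pointers. By cases 2 and 3 in the definition of $G$, any two full constraints agree on the pointers of their common variables. So a single assignment satisfies all the full constraints.

By part 1 of Theorem 4.1, the independent set has at most $M(1-T/(88m))$ vertices. The independence number is multiplicative under lexicographic products, so
$$\alpha(W_\xi^D)\le M^De^{-DT/(88m)}\le M^D/\rho^2 .$$
Consequently, the function $L_\xi(z)=1/\rho-z(W_\xi^D)/M^D$ takes values in $[0,1]$ on $\mathcal Q$.

**Comparing the two.** Let $\Phi(s,\xi)=L_\xi(z^s)$. For a path $u$, the event $u\in W_\xi^D$ depends on at most $4D\le3d$ coordinates of $\xi$. Fixing the coordinates outside $J_s$ and applying (P2), we obtain
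$$\mathbb E_\xi\big[\mu(\xi_s)\,\mathbf 1[u\in W_\xi^D]\big]\ge0 .$$
If $u\in I_s^D$, the event says that $\xi_s$ satisfies at most $D$ specified constraints. In this case the expectation equals $1$, again by (P2). Since $z^s\ge0$ and $\mathbb E\mu=1$, we conclude that
$$\mathbb E_\xi[\mu(\xi_s)\Phi(s,\xi)]\le\frac1\rho-1\le-\frac1{2T}.$$

We have $\log K=O(m^4\log m)$. So, for large $T$, our choice of $n$ satisfies the hypothesis of Lemma 4.9 with $\varepsilon=1/(2T)$. Lemmas 4.8 and 4.9 give $r+1>n^{m/96}$, and therefore
$$r\ge n^{m/100}\ge N^{m/(500D)}\ge N^{T/(10^5\ln\rho)} .\qquad∎$$

## References

[1] A. Adamaszek, S. Har-Peled, A. Wiese. Approximation schemes for independent set and sparse subsets of polygons. *J. ACM*, 2019.

[2] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 1994.

[3] A. Bazzi, S. Fiorini, S. Pokutta, O. Svensson. No small linear program approximates vertex cover within a factor $2-\varepsilon$. *FOCS*, 2015.

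[4] M. Ben-Or, S. Goldwasser, A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. *STOC*, 1988.

[5] É. Bonnet, Y. Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025, 2026.

[6] É. Bonnet, Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285, 2026.

[7] T. M. Chan, S. Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. *Discrete Comput. Geom.*, 2012.

[8] J. Chuzhoy, A. Ene. On approximating maximum independent set of rectangles. *FOCS*, 2016.

[9] T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. *SIAM J. Comput.*, 2005.

[10] J. Fox, J. Pach. Computing the independence number of intersection graphs. *SODA*, 2011.

[11] M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

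[12] J. Gouveia, P. A. Parrilo, R. R. Thomas. Lifts of convex sets and cone factorizations. *Math. Oper. Res.*, 2013.

[13] F. Grandoni, E. Husić, M. Mari, A. Tinguely. Approximating the maximum independent set of convex polygons with a bounded number of directions. *SoCG*, 2024.

[14] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoret. Comput. Sci.*, 2001.

[15] J. R. Lee, P. Raghavendra, D. Steurer. Lower bounds on the size of semidefinite programming relaxations. *STOC*, 2015.

[16] D. Marx. Parameterized complexity of independence and domination on geometric graphs. *IWPEC*, 2006.

[17] D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. arXiv:1504.05476, 2015.

[18] R. K. Martin, R. L. Rardin, B. A. Campbell. Polyhedral characterization of discrete dynamic programming. *Oper. Res.*, 1990.

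[19] J. S. B. Mitchell. Approximating maximum independent set for rectangles in the plane. *FOCS*, 2021.

[20] J. Pach, G. Tardos. Cutting glass. *Discrete Comput. Geom.*, 2000.

[21] M. Pilipczuk, E. J. van Leeuwen, A. Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. *ESA*, 2018.

[22] G. Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. *FOCS*, 2008.

[23] C. D. Tóth. A note on binary plane partitions. *Discrete Comput. Geom.*, 2003.

[24] B. Walczak. Triangle-free geometric intersection graphs with no large independent sets. *Discrete Comput. Geom.*, 2015.

[25] M. Yannakakis. Expressing combinatorial optimization problems by linear programs. *J. Comput. Syst. Sci.*, 1991.
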